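\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Blow up near sign-changing stationary solutions]{Blow up near sign-changing stationary solutions of semilinear heat equations in $\R^2$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2010 \textit{Mathematics Subject Classification:} 35K91, 35B35, 35B44, 35J91.}
\thanks{\textit{Keywords}: semilinear heat equation, finite-time blow-up, sign-changing stationary solutions, first eigenfunction.}

\begin{abstract}
Let $u$ be a sign-changing stationary solution of $v_t-\Delta v=|v|^{p-1}v$ in a smooth bounded domain of $\R^2$, with Dirichlet boundary condition. We show that if $p\geq 22$ and $\|u^+\|_\infty^{p-1}\geq 24\|u^-\|_\infty^{p-1}$, then the solution starting from $\lambda u$ blows up in finite time for all $\lambda\neq1$ close to $1$. This gives a short proof of a theorem of De Marchis and Ianni, without their energy bound and without passing to subsequences. Their asymptotic analysis is replaced by one Gaussian test function and one pointwise inequality. For radial solutions in the disc the result holds for every $p\geq 63$, whatever the number of nodal regions.
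\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $p>1$. We study the problem
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
v_t-\Delta v=|v|^{p-1}v & \mbox{in }\Omega\times(0,T)\\
v=0 & \mbox{on }\partial\Omega\times(0,T)\\
v(0)=v_0 & \mbox{in }\Omega,
\end{array}\right.
\end{equation}
with $v_0$ in the space $C_0(\Omega)$ of continuous functions on $\bar\Omega$ vanishing on $\partial\Omega$. Each $v_0$ generates a unique maximal solution, and $C_0(\Omega)$ splits into the set $\mathcal G$ of data whose solution is global and the set $\mathcal B$ of data whose solution blows up in finite time. The set $\mathcal G$ contains every solution of
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}

By comparison, the nonnegative elements of $\mathcal G$ form a set which is star-shaped about $0$. Cazenave, Dickstein and Weissler \cite{CDW} discovered that $\mathcal G$ itself need not be star-shaped. If $N\geq3$, $\Omega$ is a ball, $p$ is slightly subcritical and $u$ is a radial sign-changing solution of \eqref{LE}, then $\lambda u\in\mathcal B$ for $\lambda$ close to $1$ on either side. Marino, Pacella and Sciunzi \cite{MPS} carried this over to general domains. In the plane, the phenomenon was found for large $p$ by Dickstein, Pacella and Sciunzi \cite{DPS}, for radial solutions in the disc.

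From now on $N=2$. De Marchis and Ianni \cite{DI} treated arbitrary planar domains and families $(u_p)$ of sign-changing solutions of \eqref{LE} such that
\begin{equation}\tag{A}
p\int_\Omega|\nabla u_p|^2\,dx\leq C,
\end{equation}
\begin{equation}\tag{B}
\lim_{R\to+\infty}\ \lim_{p\to+\infty}\mathcal S_{p,R}=0 .
\end{equation}
Here $x_p^+$ is a maximum point of $|u_p|$, $\mu_p^+:=(p\|u_p\|_\infty^{p-1})^{-1/2}$ and
\[
\mathcal S_{p,R}:=\sup\left\{\left|\frac{u_p(y)}{u_p(x_p^+)}\right|^{p-1}:\ y\in\Omega,\ |y-x_p^+|>R\mu_p^+\right\}.
\]
Their main result, \cite[Theorem 1.1]{DI}, reads as follows.

\begin{theorem}\label{thm:DI}
Let $(u_p)$ be a family of sign-changing solutions of \eqref{LE} satisfying $(A)$ and $(B)$. There is $p^*>1$ such that for each $p>p^*$ one can find $\epsilon=\epsilon(p)>0$ with
\[
\lambda u_p\in\mathcal B\qquad\mbox{whenever }\ 0<|1-\lambda|<\epsilon .
\]
\end{theorem}

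In \cite{DI} this is stated up to a subsequence. We prove it for the whole family, and we do not use $(A)$. We deduce it from an explicit statement about a single solution, in which $u^\pm:=\max\{\pm u,0\}$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $p\geq22$, and let $u$ be a sign-changing solution of \eqref{LE} with
\begin{equation}\label{ratio}
\|u^+\|_\infty^{p-1}\geq 24\,\|u^-\|_\infty^{p-1}.
\end{equation}
Then there is $\epsilon>0$ such that $\lambda u\in\mathcal B$ whenever $0<|1-\lambda|<\epsilon$.
\end{theorem}

Some asymmetry between $u^+$ and $u^-$ is needed: as observed in \cite{MPS}, the conclusion fails for a solution which is odd across a line of symmetry and has two nodal regions. The constants $22$ and $24$ are not optimized. Non radial solutions satisfying $(B)$, and hence \eqref{ratio} for large $p$ and up to a sign, are provided by \cite[Theorem 1.2]{DI}, which we neither use nor reprove.

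As in \cite{CDW,MPS,DPS,DI}, the link with the parabolic problem is the following criterion of Cazenave, Dickstein and Weissler \cite{CDW}, quoted here in the form of \cite[Proposition 1.2]{DPS}.

\begin{proposition}\label{prop:CDW}
Let $u$ be a sign-changing solution of \eqref{LE} and let $\varphi_1>0$ be a first Dirichlet eigenfunction of $L:=-\Delta-p|u|^{p-1}$ in $\Omega$. If $\int_\Omega u\varphi_1\neq0$, then there is $\epsilon>0$ such that $\lambda u\in\mathcal B$ whenever $0<|1-\lambda|<\epsilon$.
\end{proposition}

The whole difficulty is to show that $\int_\Omega u\varphi_1\neq0$. In the papers above, and in \cite{IMP} for the critical exponent, this is done by passing to a limit. In the plane one shows that the rescaled solutions converge to a solution of the Liouville equation, studies the spectrum of the limit operator, proves convergence of the first eigenvalue and of the first eigenfunction, and estimates the tail of the integral.

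We take no such limit. With $\lambda_1$ the first eigenvalue of $L$, we prove two facts:
\begin{itemize}
\item[i)] $-\lambda_1\geq\frac{p-11}{12}\|u^+\|_\infty^{p-1}$ for $p>11$, by testing $L$ on $u^+$ times a Gaussian;
\item[ii)] $-\lambda_1\geq p\|u^-\|_\infty^{p-1}$ implies $\int_\Omega u\varphi_1>0$, by integrating a pointwise inequality against $\varphi_1$.
\end{itemize}
Under the assumptions of Theorem \ref{thm:main}, i) gives the hypothesis of ii).

Some ingredients are borrowed. The identity \eqref{id1} is used in \cite{MPS,DPS,DI}. Testing $L$ on a power of the solution times a cut-off is a standard device in the study of stable solutions, see Farina \cite{F}. That $(A)$ and $(B)$ force $\|u_p^-\|_\infty^{p-1}/\|u_p^+\|_\infty^{p-1}\to0$ when $u_p(x_p^+)>0$ is part of \cite[Proposition 2.3]{DI}, where it comes from the rescaling analysis; here it comes from the mean value inequality. We have not found i) or ii) in the literature.

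Section \ref{sec:prel} contains two mean value estimates, and Section \ref{sec:spec} the proofs of i) and ii). Theorems \ref{thm:DI} and \ref{thm:main} follow in Section \ref{sec:proof}. In Section \ref{sec:crit} we also prove Proposition \ref{prop:CDW}, which \cite{DI} only quotes, so that the paper rests on textbook facts alone. Section \ref{sec:rad} is an application to radial solutions.

\section{Preliminary results}\label{sec:prel}

Throughout, $u\in C^2(\bar\Omega)$ is a sign-changing solution of \eqref{LE}, extended by zero to $\R^2$. We choose points $x^\pm\in\Omega$ with
\[
M:=\|u^+\|_\infty=u(x^+),\qquad m:=\|u^-\|_\infty=-u(x^-).
\]
Note that $-u$ also solves \eqref{LE}, with the same operator $L$, and that $\mathcal B=-\mathcal B$.

\begin{lemma}\label{lem:mean}
For every $r>0$, the mean of $1-u^+/M$ over $\partial B_r(x^+)$ is at most $M^{p-1}r^2/4$. Hence, for every weight $\rho\geq0$ which is radial about $x^+$,
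\begin{equation}\label{mean}
\int_{\R^2}\Big(1-\frac{u^+}{M}\Big)\rho\,dx\leq\frac{M^{p-1}}{4}\int_{\R^2}|x-x^+|^2\rho\,dx .
\end{equation}
The same holds with $u^-,m,x^-$ in place of $u^+,M,x^+$.
\end{lemma}

\begin{proof}
The continuous function $w:=u^++\frac14M^p|x-x^+|^2$ is subharmonic in $\R^2$. Indeed $\Delta w=M^p-u^p\geq0$ in the open set $\{u>0\}$. At any other point $u^+$ takes its minimum value $0$, so both summands of $w$ satisfy the sub-mean value inequality there. Therefore the mean of $w$ over $\partial B_r(x^+)$ is at least $w(x^+)=M$, which is the first claim. Integrating in $r$ gives \eqref{mean}. For the last claim replace $u$ by $-u$.
\end{proof}

The next lemma serves only to pass from $(B)$ to \eqref{ratio}.

\begin{lemma}\label{lem:dist}
If $M\geq m$, then $|x^+-x^-|^2\geq M^{1-p}$.
\end{lemma}

\begin{proof}
Let $d:=|x^+-x^-|>0$. The functions $1-u^+/M$ and $1-u^-/m$ are nonnegative, and at every point one of them equals $1$. Since $B_d(x^+)\cap B_d(x^-)$ contains a disc of radius $d/2$, Lemma \ref{lem:mean} gives
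\[
\frac{\pi d^2}{4}\leq\int_{B_d(x^+)}\Big(1-\frac{u^+}{M}\Big)+\int_{B_d(x^-)}\Big(1-\frac{u^-}{m}\Big)
\leq 2\cdot\frac{M^{p-1}}{4}\cdot\frac{\pi d^4}{2}. \qedhere
\]
\end{proof}

\section{Spectral analysis}\label{sec:spec}

Let $\lambda_1$ be the first Dirichlet eigenvalue of $L$, and $\varphi_1>0$ the corresponding eigenfunction with $\|\varphi_1\|_{L^2}=1$. Setting $\kappa:=-\lambda_1$, we have
\begin{equation}\label{eigen}
-\Delta\varphi_1=\big(p|u|^{p-1}-\kappa\big)\varphi_1\ \mbox{ in }\Omega,\qquad\varphi_1=0\ \mbox{ on }\partial\Omega .
\end{equation}

\subsection{The first eigenvalue}

\begin{lemma}\label{lem:eig}
If $p>11$, then $\kappa\geq\frac{p-11}{12}M^{p-1}$.
\end{lemma}

\begin{proof}
Let
\[
\eta(x):=\sqrt{\beta/\pi}\;e^{-\beta|x-x^+|^2/2},\qquad\beta:=\frac{p+1}{4}M^{p-1},
\]
so that
\[
\int_{\R^2}\eta^2=1,\qquad\int_{\R^2}|x-x^+|^2\eta^2=\frac1\beta,\qquad\int_{\R^2}|\nabla\eta|^2=\beta .
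\]
By \eqref{mean} with $\rho=\eta^2$ we have $\int u^+\eta^2\geq\frac{p}{p+1}M$. Jensen's inequality and $(1+1/p)^p<3$ then yield
\[
\int_{\R^2}(u^+)^{p+1}\eta^2\geq\Big(\frac{p}{p+1}\Big)^{p+1}M^{p+1}\geq\frac{p}{3(p+1)}M^{p+1}.
\]
Set $\psi:=u^+\eta\in H^1_0(\Omega)$. Since $|\nabla\psi|^2=\nabla u\cdot\nabla(u^+\eta^2)+(u^+)^2|\nabla\eta|^2$, testing \eqref{LE} with $u^+\eta^2$ gives
\begin{align*}
\kappa\int_\Omega\psi^2&\geq\int_\Omega\big(p|u|^{p-1}\psi^2-|\nabla\psi|^2\big)\\
&=(p-1)\int_\Omega(u^+)^{p+1}\eta^2-\int_\Omega(u^+)^2|\nabla\eta|^2\\
&\geq\Big(\frac{p(p-1)}{3(p+1)}-\frac{p+1}{4}\Big)M^{p+1}\geq\frac{p-11}{12}M^{p+1},
\end{align*}
where the last step uses $p(p-1)\geq(p-2)(p+1)$. In particular $\kappa>0$, and we conclude because $\int_\Omega\psi^2\leq M^2$.
\end{proof}

\subsection{The first eigenfunction}

The following lemma holds for every $p>1$, and its proof works in every dimension.

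\begin{lemma}\label{lem:sign}
If $\kappa\geq p\,m^{p-1}$, then $\int_\Omega u\varphi_1>0$.
\end{lemma}

\begin{proof}
Testing \eqref{eigen} with $u$ and \eqref{LE} with $\varphi_1$ we get
\begin{equation}\label{id1}
\int_\Omega|u|^{p-1}u\,\varphi_1=\frac{\kappa}{p-1}\int_\Omega u\varphi_1 .
\end{equation}
Integrating \eqref{eigen} over $\Omega$, and recalling that $\partial_\nu\varphi_1<0$ on $\partial\Omega$ by Hopf's lemma, we get
\begin{equation}\label{id2}
\int_\Omega|u|^{p-1}\varphi_1>\frac{\kappa}{p}\int_\Omega\varphi_1 .
\end{equation}
Now $u\geq-m$, so at each point either $|u|\leq m$ or $u>m$. In both cases
\[
(u-m)\big(|u|^{p-1}-m^{p-1}\big)\geq0,
\]
that is, $|u|^{p-1}u-m^{p-1}u\geq m(|u|^{p-1}-m^{p-1})$. Multiplying by $\varphi_1$, integrating, and using \eqref{id1} and \eqref{id2}, we obtain
\[
\Big(\frac{\kappa}{p-1}-m^{p-1}\Big)\int_\Omega u\varphi_1>m\Big(\frac{\kappa}{p}-m^{p-1}\Big)\int_\Omega\varphi_1 .
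\]
By assumption the bracket on the right is nonnegative and the one on the left is positive.
\end{proof}

\section{Proof of Theorems \ref{thm:DI} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:eig}, $p\geq22$ and \eqref{ratio},
\[
\kappa\geq\frac{p-11}{12}M^{p-1}\geq\frac{p}{24}M^{p-1}\geq p\,m^{p-1}.
\]
So $\int_\Omega u\varphi_1>0$ by Lemma \ref{lem:sign}, and Proposition \ref{prop:CDW} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DI}]
By $(B)$ we can fix $R>0$ and $p^*\geq\max\{22,R^2\}$ such that $\mathcal S_{p,R}\leq1/24$ for all $p>p^*$. Let $p>p^*$. Changing the sign of $u=u_p$ if necessary, we may take $x^+=x_p^+$, so that $M=\|u_p\|_\infty\geq m$. By Lemma \ref{lem:dist},
\[
|x^--x_p^+|\geq\sqrt p\,\mu_p^+>R\mu_p^+ .
\]
Thus $y=x^-$ is admissible in the definition of $\mathcal S_{p,R}$, whence $(m/M)^{p-1}\leq1/24$. This is \eqref{ratio}, and Theorem \ref{thm:main} applies.
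\end{proof}

\section{The blow-up criterion}\label{sec:crit}

Here we prove Proposition \ref{prop:CDW}; a reader willing to quote it may skip this section. The two-step scheme is that of \cite{CDW}, see also \cite[Section 2]{IMP}. The statement of Step 1 goes back to \cite[Theorem 10]{GW} and \cite[Proposition B.1]{CDW}. We obtain it by Kaplan's method \cite{K}, with $u^+$ as the weight. We use the comparison principle, continuous dependence on the data in $C_0(\Omega)$, and the usual smoothing estimates for linear parabolic equations (see \cite{QS}).

\begin{proof}[Proof of Proposition \ref{prop:CDW}]
Write $f(s):=|s|^{p-1}s$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $v_0\in C_0(\Omega)$ and either $v_0>u$ in $\Omega$ or $v_0<u$ in $\Omega$, then $v_0\in\mathcal B$.}

By symmetry we may assume $v_0>u$. Let $v$ solve \eqref{heat}; then $h:=v-u\geq0$ by comparison. For fixed $t>0$, test \eqref{LE} with $h\min\{u^+/\delta,1\}$, drop the nonnegative term containing $|\nabla u|^2$, and let $\delta\to0$. This gives Kato's inequality
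\[
\int_\Omega\nabla u^+\cdot\nabla h\leq\int_\Omega(u^+)^ph .
\]
Where $u>0$ we have
\[
f(u+h)-f(u)\geq\max\{pu^{p-1}h,\,h^p\}\geq u^{p-1}h+\frac{p-1}{p}h^p .
\]
Hence $y(t):=\int_\Omega u^+h(t)$ satisfies $y(0)>0$ and, by H\"older's inequality,
\begin{align*}
y'&=-\int_\Omega\nabla u^+\cdot\nabla h+\int_\Omega u^+\big(f(u+h)-f(u)\big)\\
&\geq\frac{p-1}{p}\int_\Omega u^+h^p\geq\frac{p-1}{p}\Big(\int_\Omega u^+\Big)^{1-p}y^p .
\end{align*}
So $v$ cannot be global.

\smallskip
\noindent\textbf{Step 2.} \emph{For $\lambda\neq1$ close to $1$, the solution $v_\lambda$ with datum $\lambda u$ lies strictly above or strictly below $u$ at some time.}

Replacing $u$ by $-u$ if necessary, assume $c:=\int_\Omega u\varphi_1>0$. Let $P$ be the interior of the cone of nonnegative functions in the space $C^1(\bar\Omega)\cap C_0(\Omega)$, with the $C^1$ norm. Elements of $P$ are positive in $\Omega$, and $c\varphi_1\in P$ by Hopf's lemma.

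Put $z(t):=e^{-tL}u$. Since $\lambda_1$ is simple, $e^{\lambda_1t}z(t)\to c\varphi_1$ in $L^2(\Omega)$ as $t\to+\infty$. The convergence also holds in $C^1(\bar\Omega)$, because $e^{-L}$ is bounded from $L^2(\Omega)$ to $C^1(\bar\Omega)$. Thus we can fix $\tau>0$ with $z(\tau)\in P$.

For $\lambda$ close to $1$, $v_\lambda$ exists on $[0,\tau]$, and $v_\lambda\to u$ uniformly on $\bar\Omega\times[0,\tau]$ as $\lambda\to1$. The quotient $z_\lambda:=(v_\lambda-u)/(\lambda-1)$ solves
\[
\partial_tz_\lambda-\Delta z_\lambda=a_\lambda z_\lambda,\qquad z_\lambda(0)=u,\qquad a_\lambda:=\int_0^1f'\big(u+s(v_\lambda-u)\big)\,ds,
\]
with zero boundary values, and $a_\lambda\to f'(u)$ uniformly. Therefore
\[
z_\lambda(t)-z(t)=\int_0^te^{(t-s)\Delta}\big(a_\lambda z_\lambda-f'(u)z\big)(s)\,ds .
\]
Gronwall's lemma shows that $z_\lambda\to z$ uniformly on $\bar\Omega\times[0,\tau]$. The same formula and the estimate $\|e^{t\Delta}g\|_{C^1(\bar\Omega)}\leq Ct^{-1/2}\|g\|_\infty$ then give $z_\lambda(\tau)\to z(\tau)$ in $C^1(\bar\Omega)$. So there is $\epsilon>0$ such that $z_\lambda(\tau)\in P$ for $0<|1-\lambda|<\epsilon$. For these $\lambda$ we have $v_\lambda(\tau)>u$ in $\Omega$ if $\lambda>1$, and $v_\lambda(\tau)<u$ in $\Omega$ if $\lambda<1$.

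\smallskip
Step 1, applied to $v_\lambda(\tau)$, completes the proof.
\end{proof}

\section{A special case in Theorem \ref{thm:main}: the radial solutions}\label{sec:rad}

In \cite{DPS} the threshold $p^*$ depends on the number of nodal regions, and the authors remark that they could not remove this dependence. Theorem \ref{thm:main} gives a uniform threshold, although $\epsilon$ still depends on the solution.

\begin{proposition}
Let $\Omega$ be the unit disc, $p\geq63$, and let $u$ be any sign-changing radial solution of \eqref{LE}. Then one of $\pm u$ satisfies \eqref{ratio}. Consequently $\lambda u\in\mathcal B$ for all $\lambda\neq1$ close enough to $1$.
\end{proposition}

\begin{proof}
Write $u=u(r)$ and $F:=\frac12(u')^2+\frac{1}{p+1}|u|^{p+1}$. The equation gives the classical identities
\[
F'=-\frac{(u')^2}{r},\qquad (r^2F)'=\frac{2r}{p+1}|u|^{p+1}.
\]
By the first one $|u|$ is maximal at the origin, so we may assume $u(0)=M$. Let $r_1$ be the first zero of $u$ and $\sigma:=-r_1u'(r_1)=\int_0^{r_1}ru^p\,dr>0$. By the second identity,
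\[
\frac{\sigma^2}{2}=r_1^2F(r_1)=\frac{2}{p+1}\int_0^{r_1}ru^{p+1}\,dr\leq\frac{2M\sigma}{p+1},
\]
so $\sigma\leq4M/(p+1)$. Lemma \ref{lem:mean} with $r=r_1$ gives $r_1^2\geq4M^{1-p}$. Since $F$ is nonincreasing and $|x^-|>r_1$,
\[
\frac{m^{p+1}}{p+1}\leq F(r_1)=\frac{\sigma^2}{2r_1^2}\leq\frac{2M^{p+1}}{(p+1)^2}.
\]
Hence, for $p\geq63$,
\[
\Big(\frac Mm\Big)^{p-1}\geq\Big(\frac{p+1}{2}\Big)^{\frac{p-1}{p+1}}\geq32^{31/32}>32\cdot2^{-1/4}>24 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDW} T. Cazenave, F. Dickstein, F. B. Weissler, \emph{Sign-changing stationary solutions and blowup for the nonlinear heat equation in a ball}, Math. Ann. 344 (2009), 431--449.

\bibitem{DI} F. De Marchis, I. Ianni, \emph{Blow up of solutions of semilinear heat equations in non radial domains of $\R^2$}, Discrete Contin. Dyn. Syst. 35 (2015). Numbering as in arXiv:1403.0115.

\bibitem{DPS} F. Dickstein, F. Pacella, B. Sciunzi, \emph{Sign-changing stationary solutions and blowup for the nonlinear heat equation in dimension two}, J. Evol. Equ. 14 (2014). Numbering as in arXiv:1304.2571.

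\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{GW} F. Gazzola, T. Weth, \emph{Finite time blow-up and global solutions for semilinear parabolic equations with initial data at high energy level}, Differential Integral Equations 18 (2005), 961--990.

\bibitem{IMP} I. Ianni, M. Musso, A. Pistoia, \emph{Blow-up for sign-changing solutions of the critical heat equation in domains with a small hole}, arXiv:1405.2166.

\bibitem{K} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{MPS} V. Marino, F. Pacella, B. Sciunzi, \emph{Blow up of solutions of semilinear heat equations in general domains}, Commun. Contemp. Math. 17 (2015), no. 2; arXiv:1306.1417.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States}, Birkh\"auser, Basel, 2007.

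\end{thebibliography}

\end{document}
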